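\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\Db}{\nabla^{\perp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the global estimate]{A short proof of the global
estimate for elliptic systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Lamm and Sharp which bounds
$\D^2u$ in $L^1$ and $\D u$ in $L^{2,1}$ for solutions of
$-\Delta u=\Om\cdot\D u+f$ in two dimensions, where $\Om$ is antisymmetric
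and the Hopf differential is controlled. An elementary covering lemma replaces
the bubbling analysis, and one Newtonian potential replaces the boundary value
problems on necks. The resulting bound is polynomial in $\|\Om\|_{L^2}$ and
linear in the remaining data.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_1\subset\R^2$ be the unit disc and let $N\subset\R^n$ be a closed
submanifold. A map $u\in W^{1,2}(B_1,N)$ is called harmonic when it is critical
for the energy
\[
E(u)=\frac12\int_{B_1}|\D u|^2 .
\]
The Laplacian of such a map is at first only known to be integrable, which is
not enough to control $\D^2u$ in $L^1$. If $N$ is a round sphere, then H\'elein
\cite{He} showed that $\Delta u$ is a sum of Jacobians, and the Hardy space
estimate of Coifman, Lions, Meyer and Semmes \cite{CLMS} bounds $\D^2u$ locally
in $L^1$ in terms of $E(u)$. For general targets Rivi\`ere \cite{Riv} found that
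$u$ solves a system of the form
\begin{equation}\label{eq}
-\Delta u=\Om\cdot\D u+f,\qquad
\Om\in L^2\big(B_1,so(n)\otimes\textstyle\bigwedge^1\R^2\big),
\end{equation}
with $f=0$. He showed that a change of gauge restores the Jacobian structure
when $\|\Om\|_{L^2}$ is small. Sharp and Topping \cite{ST} extended the
resulting small energy $W^{2,1}$-estimate to $f\in L\log L$.

For large $\Om$, Laurain and Rivi\`ere \cite{LR} showed that the angular
derivative of $u$ can still be controlled on degenerating annuli, while the
radial derivative in general cannot. Lamm and Sharp \cite{LS} recovered the
radial derivative from the Hopf differential
\[
\phi:=|\partial_1u|^2-|\partial_2u|^2
      -2i\langle\partial_1u,\partial_2u\rangle .
\]
They proved that a bound for $|\phi|^{1/2}$ in the Lorentz space $L^{2,1}$ gives
bounds for $\D^2u$ in $L^1$ and for $\D u$ in $L^{2,1}$, with no smallness
assumption. This settled the two-dimensional case of a conjecture from
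\cite{Riv}. Estimates of this kind lead to energy identities, as was seen by
Lin and Rivi\`ere \cite{LinR}.

The proof in \cite{LS} is by contradiction. A sequence of solutions is
decomposed into a bubble tree, and the estimate of \cite{ST} is applied on the
bubbles. On the necks one needs the angular estimate of \cite{LR}, Wente
inequalities on annuli, and Fourier expansions of harmonic functions. Later,
Wang \cite{Wa} relaxed the conditions on the tension field for approximate
harmonic maps, and Li and Qi \cite{LQ} studied the necks of \eqref{eq} through
three-circle inequalities. The recent preprints \cite{DWW,Li} establish the
Hessian bound for stationary harmonic maps in higher dimensions, building on the
annular analysis of Naber and Valtorta \cite{NV}. They do not treat general
potentials.

In this note we prove the theorem of Lamm and Sharp for one solution at a time,
using two observations.
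\begin{itemize}
\item[1)] The number of \emph{discs} of small energy needed to cover the domain
is not controlled by $\|\Om\|_{L^2}$, but the number of \emph{annuli} is. This
remains true if each annulus is shrunk by a factor of two at both ends, and
it has nothing to do with the equation.
\item[2)] Given such an annulus, discard the part of $\Om$ outside it, but keep
working on the whole of $B_1$. The price is an $L^1$ source which vanishes on
the annulus. Seen from the shrunken annulus, this source is a point charge at
the centre, up to a harmless error. The field of a point charge is radial, so
the Hopf differential controls it.
\end{itemize}
All annuli, including discs, are treated by the same argument. The only results
we quote in the proof are Rivi\`ere's small energy gauge and two classical
linear estimates, which also underlie the case of small $\Om$.

Several ingredients come from earlier work. Cutting a neck into annuli of small
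energy, applying Rivi\`ere's gauge there, and noting that the bad logarithmic
mode is radial are ideas of \cite{LR}. The pointwise use of $\phi$, and the
pairing of $L^{2,1}$ with $|x|^{-1}$ in the Hessian bound, are taken from
\cite{LS}. Wang, Wei and Zhang \cite{WWZ} also estimate a residue on a neck by
means of the Hopf differential. Decompositions of a measure into annuli or rings
are familiar from spectral geometry \cite{GNY} and approximation theory
\cite{CDPX}, and our covering lemma is a simple relative of these.

The note is organised as follows. Section 2 contains the statements and
Section 3 the auxiliary estimates. The theorems are proved in Section 4, and the
covering lemma in the appendix.

\section{Results}

We write $\Db=(-\partial_2,\partial_1)$ and
$\curl X=\partial_1X_2-\partial_2X_1$, and we use the norms
\begin{align*}
\|h\|_{L^{2,1}(K)}&=\int_0^\infty|\{x\in K:|h(x)|>t\}|^{1/2}\,dt,\\
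\|h\|_{L\log L}&=\inf\Big\{\lambda>0:\int_{B_1}\frac{|h|}{\lambda}
\log\Big(2+\frac{|h|}{\lambda}\Big)\le1\Big\}.
\end{align*}
The first of these is subadditive in the set $K$. Norms with no domain
indicated are taken over $B_1$. Throughout, $0<s<1$ is fixed, and $C$ depends
only on $n$ and $s$ unless stated otherwise.

\begin{theorem}\label{main}
Let $u\in W^{1,2}(B_1,\R^n)$ be a weak solution of \eqref{eq} with
$f\in L\log L(B_1,\R^n)$. Then $u\in W^{2,1}_{loc}(B_1,\R^n)$, and for every
measurable $K\subset B_s$
\begin{multline*}
\|\D^2u\|_{L^1(K)}+\|\D u\|_{L^{2,1}(K)}\\
\le C(1+\|\Om\|_{L^2})^7\Big(\|\D u\|_{L^2}+\|f\|_{L\log L}
+\big\||\phi|^{1/2}\big\|_{L^{2,1}(K)}\Big).
\end{multline*}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[1)] Every compact $K\subset B_1$ lies in some $B_s$, so this contains the
main theorem of Lamm and Sharp \cite[Theorem 2.1]{LS}. As in their statement,
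$\phi$ is measured only on $K$. Their constant is not explicit. We do not claim
that the exponent $7$ is optimal.
\item[2)] Since $|\phi|^{1/2}\le|\D u|$, the bound on $\phi$ is also necessary
for a bound on $\|\D u\|_{L^{2,1}(K)}$.
\end{itemize}
\end{remark}

For harmonic maps we obtain a quantitative form of Rivi\`ere's conjecture in two
dimensions.

\begin{cor}\label{harm}
Let $N\subset\R^n$ be a closed $C^2$ submanifold and let $u\in W^{1,2}(B_1,N)$
be harmonic. Then
\[
\|\D^2u\|_{L^1(B_s)}+\|\D u\|_{L^{2,1}(B_s)}
\le C(N,s)\,(1+E(u))^{7/2}E(u)^{1/2}.
\]
\end{cor}

By an \emph{annulus} $V$ and its \emph{core} $V'$ we mean the open sets
\[
V=B_R(p)\sm\overline{B_r(p)},\qquad V'=B_{R/2}(p)\sm\overline{B_{2r}(p)},
\qquad p\in\R^2,\quad 0\le r<R\le\infty .
\]
We set $B_0(p)=\emptyset$, so that discs count as annuli. A core may be empty,
and $V$ need not lie in $B_1$. Theorem \ref{main} follows by summing the next
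estimate over a suitable family of annuli.

\begin{theorem}\label{ann}
There is $\eps=\eps(n)>0$ with the following property. Let $u$, $\Om$, $f$ be as
in Theorem \ref{main}, and put
\[
M:=(1+\|\Om\|_{L^2})\|\D u\|_{L^2}+\|f\|_{L\log L}.
\]
Let $V$ be an annulus with $\int_{V\cap B_1}|\Om|^2\le\eps$, and let
$U:=V'\cap B_s$. Then $u\in W^{2,1}(U,\R^n)$, and for every measurable
$K\subset U$
\[
\|\D^2u\|_{L^1(K)}+\|\D u\|_{L^{2,1}(K)}
\le C\Big(M+\big\||\phi|^{1/2}\big\|_{L^{2,1}(K)}\Big).
\]
\end{theorem}

In contrast with the neck estimate of \cite{LS}, we assume here that $\Om$ is
small on all of $V$ and that the equation also holds in the hole. This is all
that Theorem \ref{main} requires, and it is what makes the proof short.

\section{Supporting results}

\subsection{Two elementary inequalities}
Let $\nu=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. At almost
every point, and for every $\theta$,
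\[
|\partial_\nu u|^2-|\partial_\tau u|^2
=\cos2\theta\,\big(|\partial_1u|^2-|\partial_2u|^2\big)
+2\sin2\theta\,\langle\partial_1u,\partial_2u\rangle
=\operatorname{Re}(e^{2i\theta}\phi).
\]
Hence $|\phi|\le|\D u|^2\le|\phi|+2|\partial_\tau u|^2$, and in particular
\begin{equation}\label{hopf}
|\D u|\le|\phi|^{1/2}+\sqrt2\,|\partial_\tau u| .
\end{equation}

Next, among sets $F$ of given area, $\int_F|x-p|^{-1}dx$ is largest for the disc
centred at $p$, where it equals $2\sqrt{\pi|F|}$. Applying this to
$F=\{x\in K:|h|>t\}$ and integrating in $t$ gives
\begin{equation}\label{pair}
\int_K\frac{|h(x)|}{|x-p|}\,dx\le2\sqrt\pi\,\|h\|_{L^{2,1}(K)} .
\end{equation}

\subsection{Newtonian potentials on annuli}
Let $k(x)=x/(2\pi|x|^2)$ be the gradient of the fundamental solution of
$\Delta$. If $g\in L^1(\R^2)$ vanishes outside $B_1$, then
\begin{equation}\label{newton}
\dv(k*g)=g,\qquad\curl(k*g)=0,\qquad\|k*g\|_{L^1(B_1)}\le2\|g\|_{L^1}.
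\end{equation}

\begin{lemma}\label{charge}
Suppose in addition that $g$ vanishes on the annulus
$V=B_R(p)\sm\overline{B_r(p)}$, and let $c=\int_{B_r(p)}g$. Then
$W:=k*g-c\,k(\cdot-p)$ is smooth on $V'$, and with an absolute constant $C$
\[
\|W\|_{L^{2,1}(V')}+\|\D W\|_{L^1(V')}\le C\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $x\in V'$ and $\rho=|x-p|$. Then
\[
W(x)=\int_{|y-p|<r}\big(k(x-y)-k(x-p)\big)g(y)\,dy
+\int_{|y-p|\ge R}k(x-y)g(y)\,dy ,
\]
where the first term is absent if $r=0$ and the second if $R=\infty$. In the
first integral, the segment from $x-y$ to $x-p$ has length less than $r$ and
stays at distance at least $\rho/2$ from the origin. In the second,
$|x-y|\ge R/2$. Since $|\D^jk(z)|\le C_j|z|^{-1-j}$, the field $W$ is smooth on
$V'$ and
\[
|W|\le C\|g\|_{L^1}\Big(\frac r{\rho^2}+\frac1R\Big),\qquad
|\D W|\le C\|g\|_{L^1}\Big(\frac r{\rho^3}+\frac1{R^2}\Big).
\]
It remains to note that
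\begin{align*}
\|r\rho^{-2}\|_{L^{2,1}(\{\rho>2r\})}&\le\sqrt\pi,&
\|R^{-1}\|_{L^{2,1}(\{\rho<R/2\})}&\le\sqrt\pi/2,\\
\|r\rho^{-3}\|_{L^1(\{\rho>2r\})}&\le\pi,&
\|R^{-2}\|_{L^1(\{\rho<R/2\})}&\le\pi/4. \qedhere
\end{align*}
\end{proof}

\subsection{The gauge and the linear estimates}
We quote three known results. The first fixes the constant $\eps$ in Theorem
\ref{ann}.

\begin{theorem}[Rivi\`ere {\cite[Theorem I.4]{Riv}}]\label{gauge}
There is $\eps=\eps(n)>0$ such that for every
$\Om_0\in L^2(B_1,so(n)\otimes\bigwedge^1\R^2)$ with
$\int_{B_1}|\Om_0|^2\le\eps$ there are $A\in W^{1,2}(B_1,GL(n))$ and
$B\in W^{1,2}(B_1,\R^{n\times n})$ satisfying $\D A-A\Om_0=\Db B$ and
\[
\|A\|_{L^\infty}+\|A^{-1}\|_{L^\infty}+\|\D A\|_{L^2}+\|\D A^{-1}\|_{L^2}
+\|\D B\|_{L^2}\le C(n).
\]
\end{theorem}

\begin{theorem}[\cite{CLMS,FS,CZ}]\label{poisson}
For $a,b\in W^{1,2}(B_1)$ and $h\in L\log L(B_1)$, the equation
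$\Delta\psi=\Db a\cdot\D b+h$ has a solution in $B_1$ with
\[
\|\psi\|_{W^{2,1}}\le C\big(\|\D a\|_{L^2}\|\D b\|_{L^2}+\|h\|_{L\log L}\big).
\]
\end{theorem}

No boundary condition is imposed here. One subtracts the means from $a$ and $b$,
extends them with compact support, extends $h$ by zero, and takes the Newtonian
potential. The Jacobian lies in the Hardy space $\mathcal H^1(\R^2)$ by
\cite{CLMS}. The second derivatives of the potential are singular integrals,
which map $\mathcal H^1$ to $L^1$ by \cite{FS}, and $L\log L(B_1)$ to $L^1(B_1)$
by \cite{CZ}.

The third result is the Sobolev embedding in its Lorentz form (see
\cite[Section 3.3]{He}):
\begin{equation}\label{sob}
\|h\|_{L^{2,1}(B_s)}\le C\|h\|_{W^{1,1}(B_s)} .
\end{equation}

\section{Proof of the global estimate}

\begin{proof}[Proof of Theorem \ref{ann}]
Let $V=B_R(p)\sm\overline{B_r(p)}$ and $\rho=|x-p|$. The operators $\dv$ and
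$\curl$ act on $n\times2$ matrices row by row.

\emph{Step 1: $A\D u$ is a good field plus the field of a point charge.}
Let $\Om_0$ equal $\Om$ on $V\cap B_1$ and zero elsewhere, and let $A,B$ be given
on $B_1$ by Theorem \ref{gauge}. Define
\[
g:=A(\Om_0-\Om)\cdot\D u\quad\text{on }B_1,
\]
extended by zero to $\R^2$. Then $g$ vanishes on $V$ and $\|g\|_{L^1}\le CM$.
The right hand side of \eqref{eq} is integrable, so we may test the equation
with functions in $W^{1,2}_0\cap L^\infty$. This justifies the identity
\[
\dv(A\D u)=\D A\cdot\D u-A\Om\cdot\D u-Af=\Db B\cdot\D u-Af+g .
\]
By \eqref{newton}, the field $Y:=A\D u-k*g$ therefore satisfies
$\|Y\|_{L^1}\le CM$ and
\[
\dv Y=\Db B\cdot\D u-Af,\qquad\curl Y=\Db A\cdot\D u\qquad\text{in }B_1 .
\]
Theorem \ref{poisson} provides $\psi_1,\psi_2$ with $\Delta\psi_1=\dv Y$,
$\Delta\psi_2=\curl Y$ and $\|\psi_j\|_{W^{2,1}}\le CM$. The difference
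$Y-\D\psi_1-\Db\psi_2$ has zero divergence and curl, so it is harmonic in $B_1$.
Its $L^1$-norm is at most $CM$, and hence so is its $C^1$-norm on $B_s$. Using
also \eqref{sob}, we get
\[
\|Y\|_{L^{2,1}(B_s)}+\|\D Y\|_{L^1(B_s)}\le CM .
\]
Now apply Lemma \ref{charge} to the components of $g$ and put $Z:=Y+W$. On $U$
we obtain
\begin{equation}\label{rep}
A\D u=Z+c\otimes k(\cdot-p),\qquad
\|Z\|_{L^{2,1}(U)}+\|\D Z\|_{L^1(U)}\le CM ,
\end{equation}
with a constant vector $c\in\R^n$, which is zero if $r=0$.

\emph{Step 2: the gradient.}
Let $\tau(x)$ be a unit vector perpendicular to $x-p$. Since
$k(x-p)\cdot\tau=0$, formula \eqref{rep} gives $\partial_\tau u=A^{-1}Z\tau$.
By \eqref{hopf} we then have $|\D u|\le|\phi|^{1/2}+C|Z|$ almost everywhere in
$U$, and so
\begin{equation}\label{grad}
\|\D u\|_{L^{2,1}(K)}\le C\Big(M+\big\||\phi|^{1/2}\big\|_{L^{2,1}(K)}\Big).
\end{equation}

\emph{Step 3: the Hessian.}
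Either $c=0$, or $\rho>2r>0$ on $U$. In both cases \eqref{rep} shows that
$A\D u\in W^{1,1}\cap L^2(U)$. As $A^{-1}\in W^{1,2}\cap L^\infty$, the product
rule applies to $\D u=A^{-1}(A\D u)$. It gives $u\in W^{2,1}(U,\R^n)$ and
\[
|\D^2u|\le C\Big(|\D A^{-1}|\,|\D u|+|\D Z|+\frac{|c|}{\rho^2}\Big)
\qquad\text{on }U.
\]
The first two terms have integral at most $CM$. For the third, we use
\eqref{rep} once more:
\[
\frac{|c|}{2\pi\rho}=|A\D u-Z|\le C|\D u|+|Z| .
\]
Together with \eqref{pair} this yields
\[
\int_K\frac{|c|}{\rho^2}\le C\int_K\frac{|\D u|+|Z|}{\rho}
\le C\big(\|\D u\|_{L^{2,1}(K)}+M\big),
\]
and \eqref{grad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=|\Om|^2\,dx$, extended by zero outside $B_1$, and let
$m=2+\lfloor\|\Om\|_{L^2}^2/\eps\rfloor$. Lemma \ref{cover} provides annuli
$V_1,\dots,V_J$ whose cores cover the plane, with
\[
\mu(V_j)\le\eps,\qquad J\le1090\,m^3\le C(1+\|\Om\|_{L^2})^6 .
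\]
Theorem \ref{ann} applies to each of them. Since the cores are open and $s$ is
arbitrary, $u\in W^{2,1}_{loc}(B_1,\R^n)$. Adding the estimates for the sets
$K\cap V_j'$, we find
\[
\|\D^2u\|_{L^1(K)}+\|\D u\|_{L^{2,1}(K)}
\le CJ\Big(M+\big\||\phi|^{1/2}\big\|_{L^{2,1}(K)}\Big).
\]
This implies the stated inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harm}]
By \cite[Theorem I.2]{Riv} and its proof, $u$ solves \eqref{eq} with $f=0$ and
$|\Om|\le C(N)|\D u|$. It is well known that the Hopf differential of $u$ is
holomorphic (see \cite{He,LS}). Thus
$\sup_{B_s}|\phi|\le C\|\phi\|_{L^1}\le CE(u)$, and we apply Theorem \ref{main}
with $K=B_s$.
\end{proof}

\appendix

\section{The covering argument}

\begin{lemma}\label{cover}
Let $\mu$ be a finite, absolutely continuous measure on $\R^2$ and let $m\ge2$
be an integer. Then there are at most $1090\,m^3$ annuli, each of measure at
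most $\mu(\R^2)/m$, whose cores cover $\R^2$.
\end{lemma}

\begin{proof}
The case $\mu=0$ is trivial, so we normalise $\mu(\R^2)=m$. Cut the plane into
$m$ strips of measure $1$ by $m-1$ vertical lines, and do the same with
horizontal lines. Let $S$ be the set of the $(m-1)^2$ crossing points. A disc
$B_t(y)$ of measure greater than $1$ meets one of the vertical lines and one of
the horizontal lines, and these cross within distance $\sqrt2\,t$ of $y$. Hence
\begin{equation}\label{net}
\mu(B_t(y))\le1\qquad\text{whenever }\dist(y,S)\ge2t .
\end{equation}

For each $p\in S$ choose radii $0=t_0<t_1<\dots<t_m=\infty$, depending on $p$,
with $\mu(B_{t_j}(p))=j$. Our first family consists of the annuli
\[
B_{t_{j+1}}(p)\sm\overline{B_{t_j}(p)},\qquad p\in S,\quad 0\le j\le m-1,
\]
each of which has measure $1$.

Suppose that $x$ lies in none of their cores. Let $p\in S$ be a point nearest to
$x$, and let $j$ be the largest index with $t_j/2\le|x-p|$. Then
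$x\in B_{t_{j+1}/2}(p)$, so we must have $x\in\overline{B_{2t_j}(p)}$. In
particular $1\le j\le m-1$, and $x$ belongs to
\[
T_{p,j}:=\big\{y\in\overline{B_{2t_j}(p)}:\dist(y,S)\ge t_j/2\big\}.
\]

In each set $T_{p,j}$ choose a maximal collection of points $y$ with mutual
distances at least $t_j/8$. The discs $B_{t_j/16}(y)$ are disjoint and contained
in $B_{33t_j/16}(p)$, so there are at most $33^2$ such points. Our second family
consists of the discs $B_{t_j/4}(y)$. They have measure at most $1$ by
\eqref{net}, and by maximality their cores $B_{t_j/8}(y)$ cover $T_{p,j}$.

The two families together have at most
$(m-1)^2\big(m+33^2(m-1)\big)\le1090\,m^3$ members.
\end{proof}

\end{document}
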